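\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\re}{\mathrm{Re}}

\title{Subnormal Toeplitz operators with finite rank self-commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured, in connection with Halmos's Problem 5, that a subnormal Toeplitz operator with finite rank self-commutator is normal or analytic. We give a counterexample for every rank $d\geq2$. For $d\geq 3$ our examples are not even unitarily equivalent to analytic Toeplitz operators. We also characterize, in terms of their symbols, all subnormal Toeplitz operators whose self-commutator has finite rank, or merely a nonzero kernel. In this class subnormality is equivalent to $2$-hyponormality.
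\end{abstract}

\section{Introduction}

Let $T$ be a bounded operator on a Hilbert space. It is called subnormal if it is the restriction of a normal operator to an invariant subspace. Two kinds of Toeplitz operators $T_\phi$ on the Hardy space $H^2$ are obviously subnormal: the normal ones, and the analytic ones, for which $\phi\in H^\infty$. Problem 5 of Halmos \cite{Halmos} asks whether there are others. Abrahamse \cite{Abrahamse} showed that there are none if $\phi$ or $\bar\phi$ is of bounded type. Later, Cowen and Long \cite{CowenLong} found one with symbol $\theta+\lambda\bar\theta$, where $\theta$ maps the disc conformally onto the interior of an ellipse, and Cowen \cite{CowenMore} found more of the same form. Describing the symbols of subnormal Toeplitz operators has remained an open problem; see \cite{CHL,ACHLP}.

In the examples of Cowen and Long the self-commutator $[T_\phi^*,T_\phi]$ has infinite rank. The following conjecture is stated and studied by Curto, Hwang and Lee in Section 4 of \cite{CHL}.
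\begin{quote}
\emph{If $T_\phi$ is subnormal and $[T_\phi^*,T_\phi]$ has finite rank, then $T_\phi$ is normal or analytic.}
\end{quote}
By a theorem of Nakazi and Takahashi \cite{NT}, such a symbol satisfies $\phi=k\bar\phi+h$ with a finite Blaschke product $k$ and some $h\in H^\infty$. They proved the conjectured conclusion when $h=0$. Another partial result is in \cite{CHL}. Recently Abhinand, Curto, Hwang, Lee and Prasad obtained the conclusion when $hH^2$ is contained in the range of $T_\phi$; see \cite{ACHLP} and the introduction of \cite{ACP}. Abstract subnormal operators with finite rank self-commutator have models on quadrature domains and algebraic curves, due to McCarthy and Yang \cite{MY} and to Yakubovich \cite{Yakubovich}, but these models do not say which of the operators are Toeplitz.

In this paper we disprove the conjecture and find the statement that replaces it. Suppose that $[T_\phi^*,T_\phi]$ has a nonzero kernel, as it does when its rank is finite. Theorem \ref{main} shows that $T_\phi$ is subnormal if and only if it is normal, or analytic, or there are an inner function $k$ and $g,h\in H^\infty$ such that
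$$\phi=k\bar\phi+h,\qquad \phi+\bar g\in H^\infty,\qquad \bar\phi\,(h-\bar g)\in H^\infty .$$
The same theorem shows that $2$-hyponormality already implies subnormality in this class. By Theorem \ref{existence}, the third case contains operators that are neither normal nor analytic, with self-commutator of any prescribed rank $d\geq2$. The simplest has rank two. For small $\delta>0$, its symbol is defined on the unit circle by
\begin{equation}\label{simplest}
\phi\left(\frac{t^2-c}{t(1-ct^2)}\right)=\frac{t}{1-\delta t^2}\quad(|t|=1),\qquad c=\frac{2\delta}{1+\delta^2}.
\end{equation}
Every counterexample has a continuous symbol that is algebraic of degree three (Corollary \ref{cubic}).

One step of our proof resembles the device by which Sugahara \cite{Sugahara} determined the Helton--Howe measure of almost normal Toeplitz operators. The self-commutator differs from its shifted copy by a form of rank at most two. Summing these differences with suitable weights produces objects that are controlled by the self-commutator alone, although the two Hankel operators from which it is built are not. In Lemma 4.8 of \cite{Sugahara} the weights are powers of a number $r<1$. We apply a similar summation to the square root of the self-commutator, with the powers of a contraction as weights. It shows that the symbol of every nonnormal subnormal Toeplitz operator satisfies a monic quadratic equation over $H^2$. When $k$ is inner, the second root of this equation is the function $\bar g$ above. The converse rests on a norm identity with a regularizing parameter.

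We do not characterize subnormality when the self-commutator is injective. In that case we obtain the necessary condition just described, a sufficient condition, and a family of examples depending on a free holomorphic function.

\section{Notation and Preliminaries}

We write $\mathbb D$ for the open unit disc, $\mathbb T$ for the unit circle and $z$ for the coordinate function. An integral with no measure indicated is taken over $\mathbb T$ with respect to normalized Lebesgue measure. Let $P_+$ and $P_-$ be the orthogonal projections of $L^2$ onto $H^2$ and $H^2_-=\overline{zH^2}$. For $\phi\in L^\infty$ and $x\in H^2$, put
$$T_\phi x=P_+(\phi x),\qquad H_\phi x=P_-(\phi x).$$
Once the symbol is fixed, we abbreviate $T=T_\phi$ and $D=[T^*,T]=T^*T-TT^*$. Then
\begin{equation}\label{hankel}
\langle Dx,x\rangle=\|H_{\bar\phi}x\|^2-\|H_\phi x\|^2 .
\end{equation}
For an inner function $k$, let $K_k=H^2\ominus kH^2$. Note that $\bar kK_k\subset H^2_-$.

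We use three standard facts without comment. A nonzero function in $H^1$ is nonzero almost everywhere. The spaces $H^1$ and $\overline{zH^1}$ have only $0$ in common. A function $F\in L^2$ lies in $H^2$ if and only if $\int zFx=0$ for all $x\in H^2$.

\begin{definition}
A function on $\mathbb T$ is of bounded type if it is a quotient of two functions in $H^\infty$, or equivalently of two functions in $H^2$.
\end{definition}

\begin{definition}
For $\phi\in L^\infty$, let
$$\mathcal E(\phi)=\{k\in H^\infty\mid \|k\|_\infty\leq1,\ \phi-k\bar\phi\in H^\infty\}.$$
\end{definition}

If $\bar\phi$ is not of bounded type, then
\begin{equation}\label{unique}
e\in H^2\ \text{ and }\ \bar\phi e\in H^2\quad\Longrightarrow\quad e=0 ,
\end{equation}
and so $\mathcal E(\phi)$ has at most one element. If $\mathcal E(\phi)\neq\emptyset$ and $\phi$ is not of bounded type, then neither is $\bar\phi$.

\section{Subnormality and Hyponormality}

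\subsection{The Bram--Halmos Criterion}

In this subsection $T$ is any bounded operator and $D=[T^*,T]$.

\begin{definition}
The operator $T$ is $n$-hyponormal if
$$Q(x_0,\dots,x_n):=\sum_{i,j=0}^n\langle T^jx_i,T^ix_j\rangle\geq0$$
for all vectors $x_0,\dots,x_n$. It is hyponormal if $D\geq0$.
\end{definition}

Hyponormality is the case $n=1$, because
\begin{equation}\label{Q1}
Q(x_0,x_1)=\|x_0+T^*x_1\|^2+\langle Dx_1,x_1\rangle .
\end{equation}

\begin{theorem}[The Bram--Halmos criterion \cite{Bram}]\label{BH}
An operator is subnormal if and only if it is $n$-hyponormal for every $n$.
\end{theorem}

The next inequality is known; see \cite{CJP}. We include its short proof.

\begin{lemma}\label{twohypo}
If $T$ is $2$-hyponormal, then $D\geq 0$ and $T^*DT\leq\|T\|^2D$.
\end{lemma}

\begin{proof}
Positivity follows from (\ref{Q1}). Fix $x$, and put $x_0=-T^*x$, $x_1=x$ and $c_n=Q(T^nx_0,T^nx_1)$. The Cauchy--Schwarz inequality for $Q$, applied to the triples $(T^nx_0,T^nx_1,0)$ and $(0,T^{n+1}x_0,T^{n+1}x_1)$, gives $c_{n+1}^2\leq c_nc_{n+2}$. Since $c_n=O(\|T\|^{2n})$, this forces $c_1\leq\|T\|^2c_0$. By (\ref{Q1}), $c_0=\langle Dx,x\rangle$ and $c_1\geq\langle DTx,Tx\rangle$.
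\end{proof}

\subsection{Known Results on Toeplitz Operators}

\begin{theorem}[Cowen \cite{CowenHypo}, in the form given in \cite{NT}]\label{cowen}
The operator $T_\phi$ is hyponormal if and only if $\mathcal E(\phi)\neq\emptyset$.
\end{theorem}

\begin{theorem}[Abrahamse \cite{Abrahamse}]\label{abrahamse}
Suppose that $T_\phi$ is hyponormal and leaves $\ker[T_\phi^*,T_\phi]$ invariant. If $\phi$ or $\bar\phi$ is of bounded type, then $T_\phi$ is normal or analytic.
\end{theorem}

\begin{theorem}[Theorem 15 of \cite{NT}]\label{nt}
If $T_\phi$ is subnormal and $\phi=k\bar\phi$ for a finite Blaschke product $k$, then $T_\phi$ is normal or analytic.
\end{theorem}

The last result is needed only for Corollary \ref{quadrature}. Let $\Phi$ be the harmonic extension of $\phi$ to $\mathbb D$ and $J(\Phi)$ its Jacobian. Let $m_\Phi(w)$ count the points of $\Phi^{-1}(w)$, each with the sign of $J(\Phi)$.

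\begin{theorem}[Theorem 4.2 of \cite{Sugahara}]\label{sugahara}
If $[T_\phi^*,T_\phi]$ is of trace class and $J(\Phi)$ is integrable over $\mathbb D$, then the Helton--Howe measure of $T_\phi$ is $\frac1{2\pi i}m_\Phi\,dxdy$.
\end{theorem}

In this situation the Helton--Howe trace formula \cite{HH} gives, for every polynomial $F$ in one complex variable,
\begin{equation}\label{trace}
\tr[T_\phi^*,F(T_\phi)]=\frac1\pi\int_{\mathbb C}F'\,m_\Phi\,dxdy .
\end{equation}

\section{The Symbols of Subnormal Toeplitz Operators}

\subsection{Toeplitz Operators with Admissible Symbols}

\begin{definition}\label{admissible}
A symbol $\phi\in L^\infty$ is admissible if there are $k,g\in H^\infty$ with $\|k\|_\infty\leq1$ such that the three functions
$$h=\phi-k\bar\phi,\qquad f=\phi+\bar g,\qquad b=\bar\phi\,(h-\bar g)$$
belong to $H^\infty$.
\end{definition}

The first requirement is Cowen's condition. The second determines $g$ up to an additive constant.

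\begin{theorem}\label{sufficient}
If $\phi$ is admissible, then $T_\phi$ is subnormal.
\end{theorem}

The proof uses an intertwining relation and a norm identity.

\begin{lemma}\label{intertwine}
Let $\phi\in L^\infty\setminus H^\infty$ and $g\in H^2$. Suppose that $f=\phi+\bar g$ and $p=\phi\bar g$ belong to $H^2$. Then $\|g\|_\infty\leq\|\phi\|_\infty$ and
$$H_\phi Tx=\bar g\,H_\phi x\qquad(x\in H^2).$$
\end{lemma}

\begin{proof}
Since $H_\phi x=\phi x-Tx$, we have
$$\bar gH_\phi x=px-(f-\phi)Tx=px-fTx+T^2x+H_\phi Tx .$$
Thus $\bar gH_\phi x-H_\phi Tx$ lies in $H^1$. It also lies in $\overline{zH^1}$, so it vanishes. By iteration, $\|\bar g^nH_\phi1\|=\|H_\phi T^n1\|\leq\|\phi\|_\infty^{n+1}$ for all $n$. The function $H_\phi1$ is nonzero almost everywhere, and the bound on $g$ follows.
\end{proof}

With the notation of Definition \ref{admissible}, put
\begin{equation}\label{ABPi}
A=\bar g-\phi,\qquad B=A-k\bar A=\bar g-kg-h,\qquad \Pi=\bar AB .
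\end{equation}
Expanding the products and using $k\bar\phi=\phi-h$, we find
\begin{equation}\label{algebra}
\phi\bar g=h(f-h)-kb,\qquad \Pi=b+gf-2gh-kg^2 .
\end{equation}
For an admissible symbol both functions are therefore in $H^\infty$. Moreover $\re\,\Pi=|A|^2-\re(k\bar A^2)\geq0$. Hence $\Pi+\varepsilon$ is invertible in $H^\infty$ for every $\varepsilon>0$.

\begin{lemma}\label{identity}
Let $\phi$ be admissible. For $\varepsilon>0$ put
$$w_\varepsilon=\frac{2\varepsilon+(1-|k|^2)|A|^2}{|\Pi+\varepsilon|^2}.$$
Then, for every $x\in H^2$,
$$\|x\|^2=\left\|x+\frac{\bar B}{\bar\Pi+\varepsilon}H_\phi x\right\|^2+\int|H_\phi x|^2w_\varepsilon .$$
\end{lemma}

\begin{proof}
The function $y=H_\phi x/(\bar\Pi+\varepsilon)$ lies in $H^2_-$. Since $B+\phi=f-kg-h\in H^\infty$, we have $P_-(Bx)=-H_\phi x$. Hence
$$\langle x,\bar By\rangle=\langle Bx,y\rangle=-\langle H_\phi x,y\rangle=-\int(\bar\Pi+\varepsilon)|y|^2,$$
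and so
$$\|x+\bar By\|^2=\|x\|^2-\int\left(2\varepsilon+2\re\,\Pi-|B|^2\right)|y|^2 .$$
Finally, $2\re\,\Pi-|B|^2=|A|^2-|A-B|^2=(1-|k|^2)|A|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
We may assume that $\phi\notin H^\infty$. Then $\Pi$ is not the zero function. Indeed, $B$ vanishes wherever $A$ does, so $\Pi=0$ would give $B=0$, contrary to $B+\phi\in H^\infty$. Consequently $\Pi$ and $A$ are nonzero almost everywhere.

We have
$$\frac{\bar B}{\bar\Pi+\varepsilon}=\frac{\bar\Pi}{\bar\Pi+\varepsilon}\cdot\frac1A .$$
The first factor on the right has modulus at most $1$ and tends to $1$ almost everywhere as $\varepsilon\searrow0$. By Lemma \ref{identity} and Fatou's lemma, $\|H_\phi x/A\|\leq2\|x\|$. Define $V:H^2\to L^2$ by
$$Vx=x+\frac{H_\phi x}{A}.$$
Dominated convergence and polarization turn Lemma \ref{identity} into
\begin{equation}\label{limit}
\langle x,x'\rangle=\langle Vx,Vx'\rangle+\lim_{\varepsilon\searrow0}\int H_\phi x\,\overline{H_\phi x'}\,w_\varepsilon .
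\end{equation}
Lemma \ref{intertwine} applies by (\ref{algebra}). Since $\bar g-A=\phi$, it gives
$$VTx=\phi x-H_\phi x+\frac{\bar gH_\phi x}{A}=\phi\,Vx .$$
Therefore, for all $x_0,\dots,x_n\in H^2$,
$$\sum_{i,j}\langle T^jx_i,T^ix_j\rangle=\int\Big|\sum_i\bar\phi^{\,i}Vx_i\Big|^2+\lim_{\varepsilon\searrow0}\int\Big|\sum_ig^iH_\phi x_i\Big|^2w_\varepsilon\geq0 .$$
By Theorem \ref{BH}, $T$ is subnormal.
\end{proof}

\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{main}
Let $\phi\in L^\infty$, and suppose that $D=[T_\phi^*,T_\phi]$ has a nonzero kernel. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_\phi$ is subnormal.
\item $T_\phi$ is $2$-hyponormal.
\item $D\geq0$, and $T_\phi^*DT_\phi\leq CD$ for some constant $C$.
\item $T_\phi$ is normal, or $T_\phi$ is analytic, or $\phi$ is admissible with an inner function $k$.
\end{enumerate}
If $D$ has finite rank, these conditions hold if and only if $T_\phi$ is hyponormal and leaves $\ker D$ invariant. If they hold and $T_\phi$ is neither normal nor analytic, then $\rank\,D=\dim K_k$.
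\end{theorem}

\begin{theorem}\label{existence}
Let $d$ be a positive integer. There is a subnormal Toeplitz operator that is not analytic and has self-commutator of rank $d$ if and only if $d\geq2$. For $d\geq3$ it can be chosen not unitarily equivalent to any analytic Toeplitz operator.
\end{theorem}

We prove Theorem \ref{main} here and Theorem \ref{existence} in the next subsection. Define two functionals on $H^1$ by
$$u(y)=\int z\bar\phi y,\qquad v(y)=\int z\phi y .$$
If $k\in\mathcal E(\phi)$, then $v(y)=u(ky)$. The following lemma is the quadratic form version of Lemma 4.5 of \cite{Sugahara} and of the difference identity in the proof of Lemma 4.8 there.

\begin{lemma}\label{difference}
For $\phi\in L^\infty$ and $x\in H^2$,
\begin{align}
\langle Dx,x\rangle&=\sum_{n\geq0}|u(z^nx)|^2-\sum_{n\geq0}|v(z^nx)|^2,\label{sum}\\
\langle Dx,x\rangle-\langle D(zx),zx\rangle&=|u(x)|^2-|v(x)|^2 .\label{step}
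\end{align}
Moreover, $\langle D(z^nx),z^nx\rangle\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The numbers $u(z^nx)$ and $v(z^nx)$ are the Fourier coefficients of $\bar\phi x$ and $\phi x$ of index $-n-1$. So (\ref{sum}) is (\ref{hankel}), and the other two assertions follow from it.
\end{proof}

\begin{definition}
Suppose that $D\geq0$, and put $X=D^{1/2}$. A linear functional $\ell$ on $H^2$ is dominated if $|\ell(x)|\leq C\|Xx\|$ for some constant $C$, or equivalently if $\ell(x)=\langle Xx,m\rangle$ for some $m\in H^2$. Let $\mathcal M$ be the space of all $e\in H^2$ for which $x\mapsto u(ex)$ is dominated.
\end{definition}

To describe these functionals, we read (\ref{step}) as the statement that a certain map is isometric, and then sum. The first of these steps is the ``lurking isometry'' argument of interpolation theory; see \cite{AM}.

\begin{lemma}\label{dominated}
Suppose that $k\in\mathcal E(\phi)$ and that $\bar\phi$ is not of bounded type.
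\begin{enumerate}[label=\textup{(\alph*)}]
\item Every dominated functional is $x\mapsto u(ex)$ for a unique $e\in\mathcal M$.
\item The function $e_0=1-\overline{k(0)}k$ belongs to $\mathcal M$.
\item If $k$ is inner, then $\mathcal M=K_k$ and $\rank\,D=\dim K_k$.
\item If $\ker D\neq\{0\}$, then $k$ is inner.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D\geq0$ by Theorem \ref{cowen}. By (\ref{unique}), a function $e\in H^2$ is determined by the functional $x\mapsto u(ex)$.

(a) Equation (\ref{step}) reads
$$\|X(zx)\|^2+|u(x)|^2=\|Xx\|^2+|v(x)|^2 .$$
So there is a partial isometry $U$ on $H^2\oplus\mathbb C$ that sends $(X(zx),u(x))$ to $(Xx,v(x))$ for every $x$, and whose initial space is the closure of the set of the former vectors. Write
$$U(m,\lambda)=\big(Zm+\lambda\xi,\ \langle m,\eta\rangle+\kappa\lambda\big),$$
where $Z$ is a contraction, $\xi,\eta\in H^2$ and $\kappa\in\mathbb C$. The two components of $U$ and the second component of $U^*$ give
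\begin{align}
Xx&=ZX(zx)+u(x)\xi,\label{c1}\\
v(x)&=\langle X(zx),\eta\rangle+\kappa u(x),\label{c2}\\
u(x)&=\langle Xx,\xi\rangle+\bar\kappa v(x).\label{c3}
\end{align}
Apply (\ref{c1}) to $z^nx$, multiply by $Z^n$, and add over $n$. The sum telescopes, and $X(z^nx)\to0$ by Lemma \ref{difference}. Hence
$$Xx=\sum_{n\geq0}u(z^nx)Z^n\xi .$$
Since $U^*$ is a contraction, $|\langle\xi,m\rangle|^2\leq\|m\|^2-\|Z^*m\|^2$ for all $m\in H^2$. Replacing $m$ by $Z^{*n}m$ and adding, we see that
$$E_m=\sum_{n\geq0}\langle Z^n\xi,m\rangle z^n$$
belongs to $H^2$. Thus $\langle Xx,m\rangle=u(E_mx)$, which proves (a).

(b) Equation (\ref{c2}) becomes $u(kx)=u((\kappa+zE_\eta)x)$. So $k=\kappa+zE_\eta$ and $\kappa=k(0)$. Now (\ref{c3}) says that $u(e_0x)=\langle Xx,\xi\rangle$.

(c) For $x\in H^2$, let $y_x\in H^2$ be the vector with $u(ex)=\langle e,y_x\rangle$ for all $e\in H^2$. By (\ref{sum}),
\begin{equation}\label{parseval}
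\|Xx\|^2=\|y_x\|^2-\|P_+(\bar ky_x)\|^2 .
\end{equation}
If $k$ is inner, the right side is the squared norm of the projection of $y_x$ onto $K_k$. By the Riesz representation theorem, the dominated functionals are then exactly the functionals $x\mapsto\langle e,y_x\rangle$ with $e\in K_k$. So $\mathcal M=K_k$. The space of dominated functionals has dimension $\rank\,D$.

(d) Let $0\neq x\in\ker D$. Then $y_x\neq0$ by (\ref{unique}), and (\ref{parseval}) gives $\|y_x\|\leq\|\bar ky_x\|$. As $y_x$ is nonzero almost everywhere, $|k|=1$ almost everywhere.
\end{proof}

Condition (iii) says that a dominated functional stays dominated when it is composed with $T$. This gives a second relation between $\phi$ and $\bar\phi$, in addition to Cowen's. The next proposition makes no assumption on the size of $\ker D$.

\begin{proposition}\label{necessary}
Suppose that $T_\phi$ satisfies condition \textup{(iii)} of Theorem \ref{main} and is neither normal nor analytic. Then neither $\phi$ nor $\bar\phi$ is of bounded type, $\mathcal E(\phi)$ consists of a single function $k$, and there is $a\in H^2$ with
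$$|\phi|^2-a\bar\phi\in H^2 .$$
If $k$ is inner, then $\phi$ is admissible.
\end{proposition}

\begin{proof}
Condition (iii) makes $\ker D$ invariant under $T$. The first two assertions thus follow from Theorems \ref{abrahamse} and \ref{cowen}. Put $h=\phi-k\bar\phi$. If $k$ were a unimodular constant, (\ref{sum}) would give $D=0$. So $|k(0)|<1$, and $e_0=1-\overline{k(0)}k$ is invertible in $H^\infty$.

Let $e\in\mathcal M$. The functional $x\mapsto u(e\,Tx)$ is dominated by (iii). By Lemma \ref{dominated}(a), there is a linear map $\Lambda:\mathcal M\to\mathcal M$ with
\begin{equation}\label{Lambda}
u(e\,Tx)=u((\Lambda e)x)\qquad(x\in H^2).
\end{equation}
The integral $\int zyy'$ vanishes if $y,y'$ are both in $H^2$ or both in $H^2_-$. Hence
\begin{align*}
u(e\,Tx)&=\int z\,P_-(\bar\phi e)\,P_+(\phi x)=\int z\,(\bar\phi e-T^*e)\,\phi x\\
&=\int z|\phi|^2ex-u\big(k(T^*e)x\big).
\end{align*}
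Comparing this with (\ref{Lambda}), we obtain
\begin{equation}\label{relation}
|\phi|^2e-\bar\phi\,(kT^*e+\Lambda e)\in H^2\qquad(e\in\mathcal M).
\end{equation}
By Lemma \ref{dominated}(b) we may take $e=e_0$. With $a=(kT^*e_0+\Lambda e_0)/e_0\in H^2$, this gives
$$b:=|\phi|^2-a\bar\phi\in H^2 .$$
Put $\rho=a-k\bar\phi\in L^2$. Then
\begin{equation}\label{roots}
\phi+\rho=a+h,\qquad \phi\rho=ah-kb,\qquad \bar\phi\,(h-\rho)=b,
\end{equation}
and all three functions are in $H^2$. If $e\in\mathcal M$ is bounded, we may subtract $be\in H^2$ from (\ref{relation}) and apply (\ref{unique}). The result is
\begin{equation}\label{Lambdaformula}
\Lambda e=ae-kT^*e=\rho e+kH_{\bar\phi}e\qquad(e\in\mathcal M\cap H^\infty).
\end{equation}

Now let $k$ be inner, so that $\mathcal M=K_k$. The bounded function
$$e_1=\bar z(k-k(0))=\bar zk\bar e_0$$
lies in $K_k$. Since $\Lambda e_1\in K_k$, formula (\ref{Lambdaformula}) gives
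$$\bar z\rho\bar e_0=\bar k\Lambda e_1-H_{\bar\phi}e_1\in H^2_- .$$
This means that $\bar\rho e_0\in H^2$, so $g:=\bar\rho$ belongs to $H^2$. By (\ref{roots}) and Lemma \ref{intertwine}, $g$ is bounded. The functions in (\ref{roots}) are then in $H^\infty$, and $\phi$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{BH} gives (i)$\Rightarrow$(ii), Lemma \ref{twohypo} gives (ii)$\Rightarrow$(iii), and Theorem \ref{sufficient} gives (iv)$\Rightarrow$(i).

Assume (iii), and let $T_\phi$ be neither normal nor analytic. By Proposition \ref{necessary}, $\bar\phi$ is not of bounded type and $\mathcal E(\phi)=\{k\}$. By Lemma \ref{dominated}(d), $k$ is inner. The last part of Proposition \ref{necessary} now gives (iv), and Lemma \ref{dominated}(c) gives the rank.

Finally, let $D\geq0$ have finite rank. Then $T^*DT\leq CD$ for some $C$ if and only if $\ker D\subset\ker(XT)$, that is, if and only if $\ker D$ is invariant under $T$.
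\end{proof}

The proof also restricts the symbol of an arbitrary subnormal Toeplitz operator.

\begin{corollary}\label{quadratic}
If $T_\phi$ is $2$-hyponormal and not normal, then $\phi^2-f\phi+p=0$ for some $f,p\in H^2$.
\end{corollary}

\begin{proof}
This is clear if $\phi\in H^\infty$. Otherwise apply Lemma \ref{twohypo}, and take $f=\phi+\rho$ and $p=\phi\rho$ from (\ref{roots}).
\end{proof}

In the finite rank case the symbol is an algebraic function.

\begin{corollary}\label{cubic}
Let $T_\phi$ be subnormal, neither normal nor analytic, with self-commutator of finite rank. Then $\phi$ is a root of an irreducible cubic polynomial over the field of rational functions. Moreover $\phi$ is continuous, after a change on a null set, and $J(\Phi)$ is integrable over $\mathbb D$.
\end{corollary}

\begin{proof}
The symbol is admissible with a finite Blaschke product $k$, and it is not of bounded type. From $h=\phi-k\bar\phi$ we get $k\bar h=-h$. Put $\psi=kg+h$, and let $s_1,s_2,s_3$ be the elementary symmetric functions of $\phi,\bar g,\psi$. They lie in $H^\infty$, because $\phi+\bar g$, $\phi\bar g$ and $\psi$ do. Since
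$$k\bar\phi=\phi-h,\qquad kg=\psi-h,\qquad k\bar\psi=\bar g-h,$$
we also have $k^j\bar s_j\in H^\infty$. Thus $s_j\in K_{zk^j}$ and $h\in K_{zk}$, so these functions are rational.

Suppose that $w^3-s_1w^2+s_2w-s_3$ has a rational function as a root. At almost every point of $\mathbb T$ this root equals $\phi$, $\bar g$ or $\psi$. If it equals $\bar g$ or $\psi$ on a set of positive measure, then $g$ is rational and $\phi=f-\bar g$ is of bounded type. Otherwise $\phi$ itself is rational. Both are impossible, so the cubic is irreducible.

The functions $g=(\psi-h)/k$ and $f=s_1-\psi$ are bounded, holomorphic and algebraic in $\mathbb D$. Such a function extends continuously to $\overline{\mathbb D}$. It is constant or has bounded valence, so its Dirichlet integral is finite. It remains to note that $\phi=f-\bar g$ and $J(\Phi)=|f'|^2-|g'|^2$.
\end{proof}

As the models in \cite{MY,Yakubovich} suggest, the Helton--Howe measure satisfies a quadrature identity. Its nodes can be read from the symbol.

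\begin{corollary}\label{quadrature}
In the situation of Corollary \ref{cubic}, let $z_1,\dots,z_d$ be the zeros of $k$, and let $a$ be as in Proposition \ref{necessary}. Put $\chi(w)=\prod_j(w-a(z_j))$. Then the Helton--Howe measure of $T_\phi$ is $\frac1{2\pi i}m_\Phi\,dxdy$, and
$$\int_{\mathbb C}\chi(w)\,w^n\,m_\Phi(w)\,dxdy=0\qquad(n\geq0).$$
\end{corollary}

\begin{proof}
Theorem \ref{sugahara} applies by Corollary \ref{cubic}. We have $a=f-h\in H^\infty$ by (\ref{roots}), and $\Lambda e-ae\in kH^2$ for $e\in K_k$ by (\ref{Lambdaformula}). Since $k$ divides $\chi\circ a$, it follows that $\chi(\Lambda)=0$. By (\ref{Lambda}), every dominated functional vanishes on the range of $\chi(T)$, so $D\chi(T)=0$. If $F'(w)=\chi(w)w^n$, then $\tr[T^*,F(T)]=\tr(DF'(T))=0$. Now use (\ref{trace}).
\end{proof}

\subsection{Construction of the Symbols}

All our examples are built from one function on the circle. In this subsection $c>0$ is sufficiently small, and the $O$-estimates refer to $c\to0$ and are uniform in $z$.

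\begin{lemma}\label{base}
There are functions $s,\sigma_1,\sigma_2$, holomorphic for $|z|<3/2$, and a continuous function $t:\mathbb T\to\mathbb T$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s=z\sigma_2$, $\ \sigma_1=z+O(c)$ and $\sigma_2=-c+O(c^2)$. In particular $\sigma_2$ has no zeros.
\item On $\mathbb T$ we have $t+\bar s=\sigma_1$, $\ t\bar s=\sigma_2$ and $z=\dfrac{t^2-c}{t(1-ct^2)}$.
\item The function $t-\bar s$ is not of bounded type.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, for $|z|<3/2$ the equation
\begin{equation}\label{fixed}
s=z\,\frac{s^2-c}{1-cs^2}
\end{equation}
has exactly one solution with $|s|<2c$, and it is simple. Hence $s$ is an odd holomorphic function of $z$. Put
$$\sigma_2=\frac{s^2-c}{1-cs^2},\qquad\sigma_1=-s\left(\sigma_2+\frac1c\right).$$
Then (a) holds, $\sigma_1$ is odd and $\sigma_2$ is even.

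For $z\in\mathbb T$ put $t=\sigma_2/\bar s$, so that $|t|=1$, and consider the cubic
$$C_z(w)=czw^3+w^2-zw-c .$$
By (\ref{fixed}), $1/s$ is a root. Since $\overline{C_z(1/\bar w)}=-\bar zw^{-3}C_z(w)$, a second root is $\bar s\neq1/s$. The product of the roots is $1/z$, so the third root is $t$. Their second symmetric function is
$$t\bar s+\frac{t+\bar s}{s}=-\frac1c .$$
This gives $t+\bar s=\sigma_1$. The last formula in (b) is the equation $C_z(t)=0$.

On $\mathbb T$ we have $(t-\bar s)^2=\sigma_1^2-4\sigma_2$. The right side is $z^2+O(c)$, so it has exactly two zeros in $\mathbb D$. It is even and equals $4c$ at the origin, so these zeros are simple. Hence it is not the square of a meromorphic function in $\mathbb D$, and (c) follows.
\end{proof}

\begin{proposition}\label{examples}
Let $d\geq2$. There is an admissible symbol $\phi$, not of bounded type, for which $k$ is a Blaschke product of degree $d$ and both $g$ and $\Pi$ are holomorphic near $\overline{\mathbb D}$. If $d\geq3$, then $\Pi$ has a zero on $\mathbb T$.
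\end{proposition}

\begin{proof}
Put $R=-z^{d-1}$ and
$$G=R^2-\sigma_1R+\sigma_2=z^d(1+z^{d-2})+O(c).$$
On $\mathbb T$ we have $G=(t-R)(\bar s-R)$. If $c$ is small, depending on $d$, then $G$ has exactly $d$ zeros $z_1,\dots,z_d$ in $|z|<1/2$, counted with multiplicity.

For a polynomial $r$ of degree at most $d$, let $r^*$ be the polynomial that equals $z^d\bar r$ on $\mathbb T$. Let $q=\prod_j(1-\bar z_jz)$, so that $q^*=\prod_j(z-z_j)$. The function $z^d/s=z^{d-1}/\sigma_2$ is holomorphic. By Hermite interpolation, we can choose $r$ with $\deg r^*<d$ such that
$$g=\frac{z^d/s-s+r^*}{q^*}$$
is holomorphic for $|z|<3/2$. Define
\begin{equation}\label{symbol}
\phi=\frac{\bar t-z^dt+r}{q},\qquad k=-\frac{q^*}{q}.
\end{equation}
Then $k$ is a Blaschke product of degree $d$, and on $\mathbb T$
$$k\bar\phi=\frac{\bar t-z^dt-r^*}{q},\qquad \bar g=\frac{1/\bar s-z^d\bar s+r}{q}.$$
By Lemma \ref{base}(b),
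$$h=\phi-k\bar\phi=\frac{r+r^*}{q},\qquad f=\phi+\bar g=\frac{\sigma_1/\sigma_2-z^d\sigma_1+2r}{q},$$
and both functions are in $H^\infty$. The second identity in (\ref{algebra}) is purely algebraic, so $b\in H^\infty$ will follow once we know that $\Pi\in H^\infty$.

Using $s=z\sigma_2$ and $t\bar s=\sigma_2$, we compute the functions in (\ref{ABPi}):
\begin{align*}
A&=\frac{(t-\bar s)(1/\sigma_2+z^d)}{q}=\frac{(t-\bar s)(1-Rs)}{\sigma_2\,q},\\
B&=\frac{1/\bar s-z^d\bar s+z^d/s-s}{q}=\frac{(1-s\bar s)(t-R)}{\sigma_2\,q}.
\end{align*}
Since $\bar\sigma_2=\bar ts$ and $sR\bar q=-\sigma_2q^*$ on $\mathbb T$,
$$\bar A=\frac{(1-st)(R-\bar s)}{sR\bar q}=\frac{(1-st)(\bar s-R)}{\sigma_2\,q^*}.$$
The product $\bar AB$ is therefore symmetric in $t$ and $\bar s$, and
$$\Pi=\frac{(1-\sigma_1s+\sigma_2s^2)\,G}{\sigma_2^2\,q\,q^*}.$$
This function is holomorphic for $|z|<3/2$, because $q^*$ divides $G$. Hence $\phi$ is admissible.

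If $\phi$ were of bounded type, then so would be $A=f-2\phi$ and $t-\bar s=A\sigma_2q/(1-Rs)$. This contradicts Lemma \ref{base}(c).

Finally, $t=z+O(c)$, so the map $R\bar t:\mathbb T\to\mathbb T$ has winding number $d-2$. For $d\geq3$ it takes the value $1$ at some point. There $G$ and $\Pi$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $d\geq2$ and let $\phi$ be as in Proposition \ref{examples}. By Theorem \ref{sufficient}, $T_\phi$ is subnormal. Neither $\phi$ nor $\bar\phi$ is of bounded type. So $T_\phi$ is not analytic, and its self-commutator has rank $d$ by Lemma \ref{dominated}(c).

Now let $d\geq3$, and choose $\zeta\in\mathbb T$ with $\Pi(\zeta)=0$. For a polynomial $x$, the function $H_\phi x=-P_-(\bar gx)$ is continuous, and
$$H_\phi(zx)=zH_\phi x-v(x).$$
Since $\phi\notin H^\infty$, the functional $v$ does not vanish on all polynomials. So we can fix a polynomial $x$ with $(H_\phi x)(\zeta)\neq0$.

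By Lemma \ref{identity}, the measures with densities $|H_\phi x|^2w_\varepsilon$ have mass at most $\|x\|^2$. Let $\nu$ be a weak-$*$ cluster point of them as $\varepsilon\searrow0$. We have $|\Pi(z)|\leq L|z-\zeta|$ on $\mathbb T$ for some $L$. Thus
$$w_\varepsilon\geq\frac{2}{(1+L)^2\varepsilon}\qquad\text{on the arc }|z-\zeta|<\varepsilon,$$
and hence $\nu(\{\zeta\})>0$. By (\ref{limit}),
$$\langle T^ix,T^jx\rangle=\int\phi^i\bar\phi^j|Vx|^2+\int_{\mathbb T}\bar g^ig^j\,d\nu=\int_{\mathbb C}w^i\bar w^j\,d\mu(w),$$
where $\mu$ is a compactly supported positive measure with an atom at $\overline{g(\zeta)}$.

Suppose that $T$ is unitarily equivalent to $T_\theta$ with $\theta\in H^\infty$, and let $x'$ correspond to $x$. A compactly supported measure is determined by its moments, so $\mu$ is the image under $\theta$ of the measure with density $|x'|^2$. But $\theta$ is not constant, because $T$ is not normal. Its level sets on $\mathbb T$ are therefore null, and $\mu$ has no atoms. This is a contradiction.

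It remains to exclude $d=1$. In that case Theorem \ref{main} gives $\phi=k\bar\phi+h$ with a Blaschke product $k$ of degree one. From $h=-k\bar h$ we get $h\in K_{zk}=\mathrm{span}\{1,k\}$, and then $h=\lambda-\bar\lambda k$ for some $\lambda\in\mathbb C$. So $\phi-\lambda=k\,\overline{(\phi-\lambda)}$. By Theorem \ref{nt}, $T_\phi$ is normal or analytic, contrary to the assumption.
\end{proof}

\begin{remark}
We derive (\ref{simplest}) from the case $d=2$. Write $c=2\delta/(1+\delta^2)$ with $\delta$ small, and put $\gamma=(1-\delta^2)/(2\delta)$. The factorization
$$C_z(w)=c\,(zw-1/\sigma_2)(w^2-\sigma_1w+\sigma_2)$$
extends from $\mathbb T$ to $\mathbb D$. So $G$ divides $C_z(-z)=-cz^4+2z^2-c$, which gives $q=1-\delta z^2$. At the points $z=\pm\sqrt\delta$, equation (\ref{fixed}) becomes
$$(\delta\sigma_2+1)(\sigma_2^2-\gamma\sigma_2-1)=0 .$$
Hence $\sigma_2-1/\sigma_2=\gamma$ at these points, and $r=r^*=\gamma z$. Substituting $z=(t^2-c)/(t(1-ct^2))$ into (\ref{symbol}), we obtain
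$$\phi=\frac{\bar t-z^2t+\gamma z}{1-\delta z^2}=\frac{\gamma t}{1-\delta t^2}.$$
For $c<1/3$ the map $t\mapsto z$ is a diffeomorphism of $\mathbb T$. So this is the symbol (\ref{simplest}), up to the factor $\gamma$.
\end{remark}

When $k$ is not required to be inner, admissible symbols are abundant.

\begin{proposition}\label{family}
Let $F$ be holomorphic for $|w|<2/c$, with $|F'-1|\leq1/2$. Then $T_{F\circ t}$ is subnormal and not analytic, and its self-commutator is injective.
\end{proposition}

\begin{proof}
For $z$ near $\overline{\mathbb D}$, the roots $w_1,w_2$ of $w^2-\sigma_1w+\sigma_2$ lie in the annulus $c/2<|w|<2$, by Lemma \ref{base}(a). A symmetric holomorphic function of two variables in this annulus, evaluated at $(w_1,w_2)$, is therefore a function of $z$ in $H^\infty$. On $\mathbb T$ we take $w_1=t$ and $w_2=\bar s$.

Let $F^\#(w)=\overline{F(\bar w)}$, $\ \phi=F(t)$ and $g=F^\#(s)$. Put
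$$k=\frac{F(w_1)-F(w_2)}{F^\#(1/w_1)-F^\#(1/w_2)}=-\sigma_2\,\frac{F[w_1,w_2]}{F^\#[1/w_1,1/w_2]},$$
where the brackets denote divided differences. Both divided differences are within $1/2$ of $1$. So $k\in H^\infty$ and $\|k\|_\infty\leq3\|\sigma_2\|_\infty<1$. The functions in Definition \ref{admissible} are
\begin{gather*}
h=F(w_1)-kF^\#(1/w_1)=F(w_2)-kF^\#(1/w_2),\\
f=F(w_1)+F(w_2),\qquad b=-kF^\#(1/w_1)F^\#(1/w_2).
\end{gather*}
All three are symmetric, so $\phi$ is admissible and $T_\phi$ is subnormal. Since $2\phi-f=(t-\bar s)F[w_1,w_2]$, Lemma \ref{base}(c) shows that $\phi$ is not of bounded type. The self-commutator is injective by Lemma \ref{dominated}(d).
\end{proof}

For $F(w)=w$, the only element of $\mathcal E(\phi)$ is the nonconstant function $-\sigma_2$. In contrast, $\lambda\in\mathcal E(\theta+\lambda\bar\theta)$ whenever $\theta\in H^\infty$ and $|\lambda|<1$. So already the symbol $t$ lies outside the family of \cite{CowenLong,CowenMore}.

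\end{document}
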